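\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vrad}{vrad}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\St}{\mathcal S}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Cone}{\mathcal C}
\newcommand{\Rob}{\mathcal R}
\newcommand{\ent}{\mathsf h}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{The Magic of a Random Quantum State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the robustness of magic of a random induced state of $n$ qubits up to a factor $1+O(1/n)$, for every dimension of the environment. In particular, the state becomes a mixture of stabilizer states when this dimension passes $4^n/(n^2\log2)$. A Haar-random pure state has stabilizer extent $(1+o(1))2^{n+1}/(n^2\log2)$ and $\delta$-approximate stabilizer rank $(1+o(1))2^{n+2}\log_2(1/\delta)/n^2$. The results extend to qudits of any prime dimension. The proof adapts two tools from Wengiel's solution of Tusn\'ady's problem: test functions with linear response, and an entropy argument for conditioned Gaussian vectors.
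\end{abstract}

\section{Introduction}

Let $p$ be a prime and $d=p^n$. A \emph{stabilizer state} on $(\C^p)^{\otimes n}=\C^d$ is a joint eigenvector of a maximal commuting group of Pauli (Weyl) operators. We identify it with its rank-one projector $\sigma$ and write $|\sigma\rangle$ for a unit vector in the range. The set $\St$ of stabilizer states has $N$ elements, where
\[
N=d\prod_{j=1}^n(p^j+1),\qquad L:=\log N=\tfrac12n^2\log p+O(n).
\]
Its convex hull $\Pol$ is the \emph{stabilizer polytope}, and states outside $\Pol$ are said to have \emph{magic}. The \emph{robustness of magic} \cite{HC17} of a state $\rho$ is
\[
\Rob(\rho):=\min\Bigl\{\sum_{\sigma\in\St}|c_\sigma|:\ \rho=\sum_{\sigma\in\St}c_\sigma\sigma,\ c_\sigma\in\R\Bigr\}.
\]
Thus $\Rob(\rho)\ge1$, with equality exactly when $\rho\in\Pol$. For a unit vector $\psi$, the \emph{stabilizer fidelity} and the \emph{stabilizer extent} are
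\[
F(\psi):=\max_{\sigma\in\St}|\langle\sigma|\psi\rangle|^2,\qquad
\xi(\psi):=\min\Bigl\{\Bigl(\sum_\sigma|c_\sigma|\Bigr)^2:\ \psi=\sum_\sigma c_\sigma|\sigma\rangle,\ c_\sigma\in\C\Bigr\}.
\]
The \emph{approximate stabilizer rank} $\chi_\delta(\psi)$ is the least $K$ such that $\psi$ is within distance $\delta$ of the span of $K$ stabilizer vectors. These quantities govern the cost of stabilizer-based classical simulation of quantum circuits \cite{HC17,BBC19}.

\paragraph{The magic of random states.}
How much magic does a typical state have? For qubits, Liu and Winter \cite{LW22} proved that every state has robustness $O(d)$, and that a Haar-random vector has stabilizer fidelity $O(n^2/d)$. This places the typical extent and robustness between the orders $d/n^2$ and $d$. Mehraban and Tahmasbi \cite{MT24} showed that the typical approximate rank is at least $d/\mathrm{poly}(n)$, and used this to obtain their lower bound for tensor powers of the $T$ state. The lower bounds come from union bounds. To match them, one has to construct a decomposition that exploits the size of $\St$.

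The standard model of a random mixed state is the \emph{induced state} $\rho_s$, obtained by tracing out an $s$-dimensional environment from a Haar-random vector in $\C^d\otimes\C^s$. Aubrun, Szarek and Ye \cite{ASY14} showed that its entanglement disappears at a sharp threshold in $s$. For magic, we recall a recent preprint of Liu and Liu \cite{LL26} that places the transition between the orders $d^2/n^2$ and $d^2$. We quote it from memory, and no proof below depends on it. To our knowledge, all these gaps have remained open.

\subsection{Main results and consequences}

We close the gaps and find the leading constants. Put $J(x):=x-1-\log x$. For $\lambda>0$, define $\alpha(\lambda),\beta(\lambda)>0$, which also depend on $s$, by
\[
sJ\bigl(1+\alpha(\lambda)/s\bigr)=\lambda=sJ\bigl(1-\beta(\lambda)/s\bigr),
\]
and let $\Delta_s:=\alpha(L)+\beta(L)$.

\begin{theorem}\label{thm:rob}
For every prime $p$ there are $C$ and $n_0$ such that, for all $n\ge n_0$ and all integers $s\ge1$, with probability at least $1-Cd^{-1/10}$,
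\[
\max\Bigl\{1,\Bigl(1-\frac Cn\Bigr)\frac{2d}{\Delta_s}\Bigr\}\le\Rob(\rho_s)\le\max\Bigl\{1,\Bigl(1+\frac Cn\Bigr)\frac{2d}{\Delta_s}\Bigr\}.
\]
\end{theorem}

Lemma~\ref{lem:gamma}(a) below gives
\begin{equation}\label{eq:Delta}
\max\{L,\,2\sqrt{2sL}-L\}\le\Delta_s\le2\sqrt{2sL}+L.
\end{equation}
So the robustness stays at $(1+o(1))2d/L$ while $s=o(n^2)$. For $s/n^2\to\infty$ it behaves like $d/\sqrt{2sL}$, until it reaches one.

\begin{corollary}[The magic threshold]\label{cor:thr}
Let $s_*:=d^2/(n^2\log p)$. There is $C$ such that, with probability tending to one, $\rho_s\notin\Pol$ if $s\le(1-C/n)s_*$, and $\rho_s\in\Pol$ if $s\ge(1+C/n)s_*$.
\end{corollary}

\begin{proof}
Insert \eqref{eq:Delta} and $2L=(1+O(1/n))n^2\log p$ into Theorem~\ref{thm:rob}.
\end{proof}

For example, $n$ qubits of a Haar-random $m$-qubit state lose their magic at $m=3n-2\log_2n-\log_2\log2+o(1)$. Our second theorem concerns pure states.

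\begin{theorem}\label{thm:rank}
Fix a prime $p$ and $\delta\in(0,1)$. With probability $1-O_\delta(d^{-1/10})$, a Haar-random unit vector $\psi\in\C^d$ satisfies
\[
\chi_\delta(\psi)=\bigl(1+O_\delta(1/n)\bigr)\frac{4d\log_p(1/\delta)}{n^2}.
\]
\end{theorem}

The general sparsification bound $\chi_\delta\le1+\xi/\delta^2$ of \cite{BBC19} is polynomial in $1/\delta$, whereas the typical dependence is logarithmic. Two further consequences are proved in Section~\ref{sec:cons}.

\begin{corollary}[Pure states]\label{cor:pure}
With probability $1-O(d^{-1/10})$, each of $1/F(\psi)$, $\xi(\psi)$ and $\frac12\Rob(\psi\psi^*)$ equals $(1+O(1/n))\,2d/(n^2\log p)$.
\end{corollary}

\begin{corollary}[Volume of the stabilizer polytope]\label{cor:vol}
The radius $\vrad(\Pol)$ of the $(d^2-1)$-dimensional Hilbert--Schmidt ball with the same volume as $\Pol$ is $(1+O(1/n))\,n\sqrt{\log p}/d$.
\end{corollary}

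All our results are about typical states. We do not determine the largest magic of an $n$-qudit state.

\paragraph{Notation.}
The prime $p$ is fixed and $n$ is large. Constants $C$ and implied constants depend only on $p$, and on $\delta$ where indicated; they never depend on $s$. Logarithms without a base are natural. We put
\[
\eta:=d^{-1/10},\qquad\eps:=\frac{8\log d}{L}=O(1/n),
\]
and \emph{with high probability} means with probability $1-O(\eta)$. We write $\E_\sigma$ for the average over $\St$ and $\Cone$ for the convex cone generated by $\St$. For a Hermitian matrix $H$, $\|H\|_2$ is its Hilbert--Schmidt norm and $H^\circ:=H-\tr(H)I/d$. The Euclidean norm of a vector is $|z|$.

\subsection{Overview of the proof}

Let $A$ be a $d\times s$ matrix of independent complex Gaussians with $\E|A_{ij}|^2=1$. Put
\[
W:=AA^*,\qquad Y_\sigma:=\tr(\sigma W),\qquad\rho(t):=\frac Id+t\Bigl(\rho_s-\frac Id\Bigr),
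\]
where we realize $\rho_s$ as $W/\tr W$. Each $Y_\sigma$ has the gamma law with shape $s$ and scale one.

\paragraph{Duality.}
A union bound confines all $Y_\sigma$ to an interval of length about $\Delta_s$, while $\tr(\rho_sW)$ is about $s+d$. Testing a decomposition of $\rho_s$ against $W$ therefore gives the lower bound in Theorem~\ref{thm:rob}. Near-equality requires a decomposition supported on those $\sigma$ for which $Y_\sigma$ is nearly extreme.

\paragraph{Step 1: test functions with linear response.}
We give equal weight to all $\sigma$ whose value $Y_\sigma$ lies in a far tail. The resulting average $V$ of stabilizer states lies in $\Cone$. Its traceless part is a multiple of $W^\circ$ plus a nonlinear remainder.

\paragraph{Step 2: the remainder.}
Laguerre polynomials split the remainder into orthogonal terms whose sizes are moments of the overlap of two random stabilizer states. These moments decay fast enough for tails of probability as small as $d^7/N$.

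\paragraph{Step 3: exact response.}
Adding a small multiple of the identity to the negative of the remainder gives an element of $\Cone$. So the remainder can be cancelled inside $\Cone$, and we obtain a chord $\{\rho(t)\}$ of $\Pol$. Its endpoints give the required decomposition.

\paragraph{Step 4: entropy.}
For Theorem~\ref{thm:rank} we subtract stabilizer vectors greedily from a Gaussian vector. The residual is no longer Gaussian, but each step costs only about $L$ nats of entropy. The residual therefore correlates with its Rosenblatt transform, which is exactly Gaussian. Applying Step~3 to the transform yields a stabilizer vector that correlates with the residual.

\paragraph{Relation to earlier methods.}
Steps 1, 2 and 4 follow the scheme of Wengiel \cite{Wen26}. There, normalized test functions respond linearly to random coefficients up to a small mean-square error, and are evaluated at the Rosenblatt coordinates of a conditioned Gaussian vector. Our test functions are different, and we make two changes to the scheme. We remove the error exactly, because membership in $\Pol$ is an exact condition. We also map to Gaussian rather than uniform coordinates, as in Talagrand's transport inequality \cite{Tal96}, so that no constant is lost.

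The device in Lemma~\ref{lem:corr} goes back to work on separability of noisy states \cite{BCJ99}. Second-moment arguments for extreme values are classical in the random energy model \cite{Der81}, and Schmidt \cite{Sch16} used one for the correlation of random Boolean functions with polynomials. Greedy approximation with geometric step sizes comes from sparse regression codes with random dictionaries \cite{VST14}.

\section{Preliminaries}

\subsection{Stabilizer states}

\begin{theorem}[{Kueng and Gross \cite{KG15}; see also \cite{GNW21}}]\label{thm:KG}
The Clifford group is a group of unitaries that acts transitively on $\St$. For every integer $t\ge1$,
\[
m_t:=\E_\sigma\E_\tau(\tr\sigma\tau)^t=\frac1d\prod_{k=0}^{t-2}\frac{p^k+1}{p^k+d}.
\]
Moreover, $\St$ is a $2$-design: for Hermitian $H$,
\begin{equation}\label{eq:design}
\E_\sigma\tr(\sigma H)\,\sigma=\frac{H+\tr(H)I}{d(d+1)}.
\end{equation}
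\end{theorem}

In particular $\E_\sigma\sigma=I/d$, so $I/d\in\Pol$, and
\begin{equation}\label{eq:parseval}
\E_\sigma(\tr\sigma H^\circ)^2=\frac{\|H^\circ\|_2^2}{d(d+1)}.
\end{equation}

\begin{lemma}[Decay of the moments]\label{lem:mom}
We have $m_3\le Cd^{-3}$. For $0\le j\le n+1$ we have $m_{j+1}\le d^{-1}(2d^{-1/2})^j$, and for $t\ge n+2$ we have $m_t\le\e/N$.
\end{lemma}

\begin{proof}
Bounding each factor by $2p^k/d$ gives $m_{j+1}\le d^{-1}(2p^{(j-1)/2}/d)^j$, which proves the first two claims. Next, $\prod_{k=0}^n(p^k+d)=p^{n(n+1)/2}\prod_{k=0}^n(p^k+1)$. Hence
\[
m_{n+2}=d^{-1}p^{-n(n+1)/2}=N^{-1}\prod_{j=1}^n(1+p^{-j})\le\e/N,
\]
and $m_t$ decreases in $t$.
\end{proof}

For traceless Hermitian $H$ put $\nu(H):=d(d+1)\max_{\sigma}|\tr\sigma H|$. This is a norm, and $\nu(H)\le d(d+1)\|H\|_2$.

\begin{lemma}[Correction]\label{lem:corr}
If $H$ is traceless and $\nu(H)\le t$, then $tI/d-H\in\Cone$.
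\end{lemma}

\begin{proof}
By \eqref{eq:design}, $tI/d-H=\E_\sigma\bigl(t-d(d+1)\tr\sigma H\bigr)\sigma$, and all coefficients are nonnegative.
\end{proof}

\subsection{Laguerre polynomials and hypercontractivity}

Let $Y$ have the gamma law with shape $s$. Let $\ell_0=1$, $\ell_1(y)=(y-s)/\sqrt s$, $\ell_2,\dots$ be its orthonormal polynomials. They form a basis of the corresponding $L^2$ space.

\begin{lemma}[Orthogonality]\label{lem:lag}
For $\sigma,\tau\in\St$ and $j,k\ge0$, we have $\E\,\ell_j(Y_\sigma)\ell_k(Y_\tau)=\delta_{jk}(\tr\sigma\tau)^j$, where $0^0=1$.
\end{lemma}

\begin{proof}
The vector $a_\sigma:=A^*|\sigma\rangle$ is a standard Gaussian in $\C^s=\R^{2s}$, and $Y_\sigma=|a_\sigma|^2$. The polynomial $\ell_j(|a|^2)$ has degree $2j$. It is orthogonal to every polynomial of lower degree, since the average of such a polynomial over the orthogonal group is a polynomial in $|a|^2$ of degree less than $j$. So it lies in the Wiener chaos of order $2j$.

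Put $q=\tr\sigma\tau$. After a choice of phases, $a_\tau=\sqrt q\,a_\sigma+\sqrt{1-q}\,a'$ with an independent copy $a'$. Mehler's formula gives $\E(\ell_j(Y_\tau)\mid a_\sigma)=q^j\ell_j(Y_\sigma)$.
\end{proof}

\begin{theorem}[{Hypercontractivity \cite[Chapter~5]{Jan97}}]\label{thm:hyp}
A real polynomial $Q$ of degree at most $k$ in Gaussian variables satisfies $(\E|Q|^r)^{1/r}\le(r-1)^{k/2}(\E Q^2)^{1/2}$ for all $r\ge2$.
\end{theorem}

\subsection{Tails of the gamma law}

\begin{lemma}[Gamma tails]\label{lem:gamma}
Let $\lambda>0$.
\begin{enumerate}
\item[(a)] $\sqrt{2s\lambda}-\lambda\le\beta(\lambda)\le\sqrt{2s\lambda}\le\alpha(\lambda)\le\sqrt{2s\lambda}+\lambda$, and $\alpha(\lambda)\ge\lambda$.
\item[(b)] $\alpha(t\lambda)\ge t\alpha(\lambda)$ for $0<t\le1$, and the reverse inequality holds for $t\ge1$. The same is true of $\beta$.
\item[(c)] Let $\pi$ be either $\Prob(Y\ge s+\alpha(\lambda))$ or $\Prob(Y\le s-\beta(\lambda))$. If $\lambda'>\lambda$ and $\lambda'\ge2$, then
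\[
\frac{\lambda'-\lambda}{2\e\lambda'}\,\e^{-\lambda'}\le\pi\le\e^{-\lambda}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $r=\sqrt{2\lambda/s}$. From $1+r+r^2/2\le\e^r$ and $1-r+r^2/2\ge\e^{-r}$ we get
\[
J(1-r+r^2/2)\le r^2/2\le J(1+r+r^2/2).
\]
Also $J(1+r)\le r^2/2$, and $J(1-r)\ge r^2/2$ if $r<1$. Together with $0<\beta(\lambda)<s$ and $J(1+x)\le x$ for $x\ge0$, this gives (a).

(b) Both functions are inverses of increasing convex functions that vanish at zero, so they are concave and vanish at zero.

(c) The upper bound is Chernoff's. By Stirling's inequality, $\log(Y/s)$ has density
\[
\frac{s^s\e^{-s}}{\Gamma(s)}\,\e^{-sJ(\e^v)}\ge\frac{\sqrt s}{\e}\,\e^{-sJ(\e^v)}.
\]
On each side of zero, the $v$ with $\lambda\le sJ(\e^v)\le\lambda'$ form an interval. There the derivative of $sJ(\e^v)$ has modulus $|s\e^v-s|\le\alpha(\lambda')\le2\lambda'\sqrt s$. So the interval has length at least $(\lambda'-\lambda)/(2\lambda'\sqrt s)$. Integrate the density over it.
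\end{proof}

\subsection{Entropy and the Rosenblatt transform}

Write $\ent(X)$ for differential entropy, and $\phi$, $\Phi$ for the standard normal density and distribution function. The next lemma is the Gaussian form of the correlation inequality in \cite[Section~6]{Wen26}; the transform is due to Rosenblatt \cite{Ros52}.

\begin{lemma}[Correlation with the Rosenblatt transform]\label{lem:ros}
Let $X\in\R^M$ have a density bounded by a multiple of the standard Gaussian density. Let $F_j(\cdot\mid X_{<j})$ be the conditional distribution function of $X_j$ given $X_1,\dots,X_{j-1}$, and put $U_j:=\Phi^{-1}(F_j(X_j\mid X_{<j}))$. Then $U$ is standard Gaussian and
\[
\E\,X\cdot U\ge\frac{M}{\sqrt{2\pi\e}}\exp\bigl(\ent(X)/M\bigr).
\]
\end{lemma}

\begin{proof}
Given $X_{<j}$, the variable $U_j$ is standard normal, so $U$ is standard Gaussian. All marginal densities, and almost all conditional densities, are again bounded by multiples of Gaussian densities. Hence the second moments and entropies below are finite.

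For $M=1$, let $\varphi$ be the density of $X$. Since $\E U=0$, Fubini's theorem and Jensen's inequality give
\[
\E XU=\int_\R\E\bigl(U\mathbf 1_{\{X>x\}}\bigr)dx=\int_\R\phi\bigl(\Phi^{-1}(F_1(x))\bigr)dx
\ge\E\frac{\phi(U)}{\varphi(X)}\ge\frac{\e^{\ent(X)}}{\sqrt{2\pi\e}}.
\]
In general, apply this to the law of $X_j$ given $X_{<j}$. Average over $X_{<j}$ and over $j$ using Jensen's inequality, and then use the chain rule $\ent(X)=\sum_j\ent(X_j\mid X_{<j})$.
\end{proof}

\section{The test functions}

Fix a Borel set $E\subset(0,\infty)$ with
\begin{equation}\label{eq:E}
\pi_E:=\Prob(Y\in E)\ge d^7/N,
\end{equation}
and put $\mu:=\E(Y-s\mid Y\in E)$ and $f:=\mathbf 1_E/\pi_E$. The \emph{test function} is $\sigma\mapsto f(Y_\sigma)$. Its \emph{response} and its \emph{mass} are
\[
V:=\E_\sigma f(Y_\sigma)\,\sigma\in\Cone,\qquad Z:=\tr V.
\]

Expand $f=\sum_jc_j\ell_j$. Then $c_0=1$, $c_1=\mu/\sqrt s$ and $\sum_jc_j^2=1/\pi_E$. H\"older's inequality and Theorem~\ref{thm:hyp} with $r=L$ give
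\begin{equation}\label{eq:cj}
|c_j|\le\pi_E^{-1/L}\bigl(\E|\ell_j(Y)|^L\bigr)^{1/L}\le\e L^j.
\end{equation}
Put $V_j:=\E_\sigma\ell_j(Y_\sigma)\sigma$, so that $V=\sum_jc_jV_j$ in $L^2$. By Lemma~\ref{lem:lag}, for $j,k\ge1$,
\begin{equation}\label{eq:orth}
\E\tr(V_jV_k)=\delta_{jk}m_{j+1},\qquad\E(\tr V_j\,\tr V_k)=\delta_{jk}m_j.
\end{equation}

\begin{lemma}[Normalization]\label{lem:norm}
We have $\E(Z-1)^2\le CL^2/d$.
\end{lemma}

\begin{proof}
By \eqref{eq:orth}, \eqref{eq:cj}, \eqref{eq:E} and Lemma~\ref{lem:mom},
\[
\E(Z-1)^2=\sum_{j\ge1}c_j^2m_j\le\frac{\e^2L^2}{d}\sum_{j=1}^{n+1}\bigl(2L^2d^{-1/2}\bigr)^{j-1}+\frac{\e}{N\pi_E}\le\frac{CL^2}{d}.\qedhere
\]
\end{proof}

\begin{lemma}[Linear part]\label{lem:lin}
With $R:=\sum_{j\ge2}c_jV_j^\circ$,
\[
V=\frac Zd\,I+\frac{\mu}{sd(d+1)}\,W^\circ+R.
\]
\end{lemma}

\begin{proof}
We have $V_0^\circ=0$. Applying \eqref{eq:design} to $H=(W-sI)/\sqrt s$ gives $V_1^\circ=W^\circ/(\sqrt s\,d(d+1))$.
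\end{proof}

\section{The nonlinear remainder}

We need the remainder to be small in the norm $\nu$. Its Hilbert--Schmidt norm is enough for the terms of high degree. For the terms of low degree we use the symmetry of $\St$ to gain a further factor of almost $d$.

\begin{theorem}[Remainder estimate]\label{thm:rem}
For every $s\ge1$ and every set $E$ satisfying \eqref{eq:E}, we have $\E\,\nu(R)\le CL^6d^{-1/4}$.
\end{theorem}

\begin{proof}
\emph{Low degrees.} Fix $j\ge2$ and put $Q_\tau:=\tr(\tau V_j^\circ)$. This is a real polynomial of degree at most $2j$ in the Gaussian entries of $A$. For a Clifford unitary $T$, replacing $A$ by $TA$ preserves the law of $A$ and replaces $V_j$ by $TV_jT^*$. By transitivity, all $Q_\tau$ have the same law. So \eqref{eq:parseval} and \eqref{eq:orth} give
\[
\E Q_\tau^2=\frac{\E\|V_j^\circ\|_2^2}{d(d+1)}\le\frac{m_{j+1}}{d^2}.
\]
Since $N^{1/L}=\e$, Theorem~\ref{thm:hyp} yields
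\[
\E\max_\tau|Q_\tau|\le\Bigl(\sum_\tau\E|Q_\tau|^L\Bigr)^{1/L}\le\frac{\e L^j\sqrt{m_{j+1}}}{d}.
\]
With \eqref{eq:cj} we obtain $\E\,\nu(c_jV_j^\circ)\le\e^2(d+1)L^{2j}\sqrt{m_{j+1}}$. By Lemma~\ref{lem:mom}, the term $j=2$ is $O(L^4d^{-1/2})$, and the terms $3\le j\le n+1$ sum to at most
\[
Cd^{1/2}\sum_{j\ge3}\bigl(\sqrt2\,L^2d^{-1/4}\bigr)^j\le CL^6d^{-1/4}.
\]

\emph{High degrees.} Let $R':=\sum_{j\ge n+2}c_jV_j^\circ$. Taking the traceless part does not increase the Hilbert--Schmidt norm. So by \eqref{eq:orth}, Lemma~\ref{lem:mom} and \eqref{eq:E},
\[
\E\|R'\|_2^2\le\sum_{j\ge n+2}c_j^2m_{j+1}\le\frac{\e}{N\pi_E}\le\e d^{-7}.
\]
Hence $\E\,\nu(R')\le d(d+1)\,\E\|R'\|_2\le Cd^{-3/2}$.
\end{proof}

\section{The exact linear response}

From now on $\alpha:=\alpha(L)$ and $\beta:=\beta(L)$. Put $\bar Y:=\E_\sigma Y_\sigma=\tr W/d$.

\begin{lemma}[Typical values]\label{lem:typ}
With high probability, the following hold.
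\begin{enumerate}
\item[(a)] $|\bar Y-s|\le\eta\sqrt s$. In particular, $|\tr W-sd|\le\eta sd$.
\item[(b)] $s-(1+\eps)\beta\le Y_\sigma\le s+(1+\eps)\alpha$ for all $\sigma\in\St$.
\item[(c)] $\tr(\rho_sW)\ge\bar Y+(1-3\eta)d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\Var\bar Y=s/d$. By Lemma~\ref{lem:gamma}(b) and (c), part (b) fails with probability at most $2N\e^{-(1+\eps)L}=2d^{-8}$.

For (c), let $Q:=\E_\sigma(Y_\sigma-s)^2$, which has mean $s$. The polynomial $(y-s)^2-s$ is a combination of $\ell_1$ and $\ell_2$ with squared norm $2s^2+6s$. So \eqref{eq:orth} gives $\Var Q\le8s^2/d$, and $Q\ge(1-\eta)s$ with high probability. By \eqref{eq:parseval} and (a),
\[
\|W^\circ\|_2^2=d(d+1)\bigl(Q-(\bar Y-s)^2\bigr)\ge(1-2\eta)d^2s.
\]
Now use $\tr(\rho_sW)=\bar Y+\|W^\circ\|_2^2/\tr W$.
\end{proof}

\begin{proposition}[A chord of the stabilizer polytope]\label{prop:chord}
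With high probability, $\rho(t)\in\Pol$ for all $t$ with
\[
-(1-3\eps)\frac\beta d\le t\le(1-3\eps)\frac\alpha d.
\]
\end{proposition}

\begin{proof}
Let $E$ satisfy \eqref{eq:E}. Since $L^6d^{-1/4}=O(\eta^2)$, Theorem~\ref{thm:rem} and Lemma~\ref{lem:norm} show that, with high probability, $\nu(R)\le\eta$ and $|Z-1|\le\eta$. By Lemma~\ref{lem:corr}, $\eta I/d-R\in\Cone$. Adding this matrix to $V$ and using Lemma~\ref{lem:lin}, we get
\[
\frac{Z+\eta}{d}\,I+\frac{\mu}{sd(d+1)}\,W^\circ\in\Cone.
\]
This matrix has trace $Z+\eta$, and $W^\circ=\tr(W)(\rho_s-I/d)$. Dividing by the trace shows that $\rho(\kappa\mu/d)\in\Pol$, where by Lemma~\ref{lem:typ}(a)
\[
\kappa:=\frac{\tr W/(sd)}{(Z+\eta)(1+1/d)}\ge1-4\eta\ge1-\eps.
\]

Let $\lambda:=(1-2\eps)L$. We apply the above to $E=[s+\alpha(\lambda),\infty)$ and to $E=(0,s-\beta(\lambda)]$. By Lemma~\ref{lem:gamma}(c) with $\lambda'=(1-\eps)L$, both sets have probability at least $\eps d^8/(2\e N)\ge d^7/N$. By Lemma~\ref{lem:gamma}(b), the first has $\mu\ge(1-2\eps)\alpha$ and the second has $\mu\le-(1-2\eps)\beta$. The claim follows from the convexity of $\Pol$.
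\end{proof}

\section{The entropy argument}

Identify $\C^d$ with $\R^M$, where $M:=2d$ and $z\cdot w=\operatorname{Re}\langle z|w\rangle$. Let $G$ be standard Gaussian in $\R^M$, and put $\|z\|_*:=\max_\sigma|\langle\sigma|z\rangle|$. We first restate the linear response for vectors.

\begin{lemma}[Response of a Gaussian vector]\label{lem:vec}
With high probability, every $z\in\C^d$ satisfies
\[
|\langle z|G\rangle|\le\Bigl(1+\frac Cn\Bigr)\frac{M}{\sqrt{2L}}\,\|z\|_*.
\]
\end{lemma}

\begin{proof}
Take $s=1$ and $A=G/\sqrt2$, so that $\rho_1=GG^*/|G|^2$. Let $t:=(1-3\eps)L/d\le1$. Since $\alpha\ge L$, Proposition~\ref{prop:chord} gives $\rho(t)\in\Pol$ with high probability. The matrix $\rho(t)-t\rho_1$ is positive semidefinite, so
\begin{equation}\label{eq:dual}
t\,\frac{|\langle z|G\rangle|^2}{|G|^2}\le\langle z|\rho(t)|z\rangle\le\|z\|_*^2\qquad\text{for all }z.
\end{equation}
Finally, $|G|^2\le(1+\eta)M$ by Lemma~\ref{lem:typ}(a).
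\end{proof}

\begin{proposition}[Residuals correlate with stabilizer states]\label{prop:ent}
Let $\Theta$ be a Borel function of $G$ with at most $\e^H$ values, and let $X=G-w(\Theta)$ for some map $w$ into $\R^M$. If $\E|X|^2\le M$, then
\[
\E\|X\|_*\ge\sqrt{2L}\,\bigl(\e^{-H/M}-C/n\bigr).
\]
\end{proposition}

\begin{proof}
On each event $\{\Theta=\theta\}$ of positive probability, let $U$ be the transform of Lemma~\ref{lem:ros} for the conditional law of $G$. Then $U$ is standard Gaussian and independent of $\Theta$, so $\E\,X\cdot U=\E\,G\cdot U$. The average of the conditional entropies of $G$ is
\[
\ent(G)+\sum_\theta\Prob(\Theta=\theta)\log\Prob(\Theta=\theta)\ge\frac M2\log(2\pi\e)-H.
\]
Lemma~\ref{lem:ros} and Jensen's inequality give $\E\,X\cdot U\ge M\e^{-H/M}$.

Let $B$ be the event that the conclusion of Lemma~\ref{lem:vec} fails for $U$. Outside $B$ we may apply it with $z=X$, although $X$ and $U$ are dependent, because it holds for all $z$ at once. On $B$ we use H\"older's inequality. Thus
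\[
M\e^{-H/M}\le\Bigl(1+\frac Cn\Bigr)\frac{M}{\sqrt{2L}}\,\E\|X\|_*+(\E|X|^2)^{1/2}(\E|U|^4)^{1/4}\,\Prob(B)^{1/4}.
\]
The last term is $O(M\eta^{1/4})=O(M/n)$.
\end{proof}

Let $\Omega$ be the set of vectors $\omega|\sigma\rangle$ with $\sigma\in\St$ and $\omega^n=1$, and put $L':=\log|\Omega|=L+\log n$.

\begin{proposition}[Greedy approximation]\label{prop:greedy}
There are numbers $r_0,r_1,\ldots\ge0$ and $\Omega$-valued functions $\theta_0,\theta_1,\dots$ of $G$ such that, for every $K\ge1$,
\[
\E\Bigl|G-\sum_{k<K}r_k\theta_k\Bigr|^2\le M\bigl(\e^{-2KL'/M}+C/n\bigr).
\]
\end{proposition}

\begin{proof}
Put $x_k:=\e^{-kL'/M}$ and $r_k:=\sqrt{2L}\max\{0,x_k-C_0/n\}$, with $C_0$ a large constant. Start from $X_0:=G$. Let $\theta_k$ maximize $\theta\cdot X_k$ over $\Omega$, breaking ties in a fixed order, and put $X_{k+1}:=X_k-r_k\theta_k$.

We have $\theta_k\cdot X_k\ge\cos(\pi/n)\|X_k\|_*$. The history $(\theta_0,\dots,\theta_{k-1})$ takes at most $\e^{kL'}$ values. So if $\E|X_k|^2\le M$, Proposition~\ref{prop:ent} gives $\E\,\theta_k\cdot X_k\ge r_k$, and hence
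\[
\E|X_{k+1}|^2=\E|X_k|^2-2r_k\,\E\,\theta_k\cdot X_k+r_k^2\le\E|X_k|^2-r_k^2.
\]
By induction this holds for all $k$. Now $r_k^2\ge2L(x_k^2-2C_0x_k/n)$, and
\[
\sum_{k<K}x_k^2\ge\frac{M}{2L'}(1-x_K^2),\qquad\sum_{k\ge0}x_k\le1+\frac M{L'}.
\]
Since $L/L'\ge1-C/n$ and $L\le M$, we get $\sum_{k<K}r_k^2\ge M(1-x_K^2-C/n)$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:rob}]
We work on the events of Lemma~\ref{lem:typ} and Proposition~\ref{prop:chord}.

\emph{Upper bound.} Put $a:=(1-3\eps)\alpha/d$ and $b:=(1-3\eps)\beta/d\le a$. If $a\ge1$, then $\rho_s=\rho(1)\in\Pol$. Otherwise let $\kappa:=(1-a)/(a+b)$. Then $\rho_s=(1+\kappa)\rho(a)-\kappa\rho(-b)$, and both $\rho(a)$ and $\rho(-b)$ lie in $\Pol$. Therefore
\[
\Rob(\rho_s)\le1+2\kappa=\frac{2-a+b}{a+b}\le\frac{2d}{(1-3\eps)\Delta_s}.
\]

\emph{Lower bound.} Let $c:=s+(1+\eps)(\alpha-\beta)/2$, so that $c\le s+2L$ by Lemma~\ref{lem:gamma}(a). By Lemma~\ref{lem:typ}(b), $|Y_\sigma-c|\le(1+\eps)\Delta_s/2$ for all $\sigma$. Pair an optimal decomposition of $\rho_s$ with $W-cI$. By Lemma~\ref{lem:typ}(a) and (c),
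\[
\tfrac12(1+\eps)\Delta_s\,\Rob(\rho_s)\ge\tr(\rho_sW)-c\ge(1-3\eta)d-\eta\sqrt s-2L.
\]
Since $\sqrt s\le\Delta_s\le\Delta_s\Rob(\rho_s)$, the term $\eta\sqrt s$ can be absorbed on the left. This gives $\Rob(\rho_s)\ge(1-C/n)2d/\Delta_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\psi=G/|G|$ and $K_0:=2d\log(1/\delta)/L$. It suffices to show that $\chi_\delta(\psi)=(1+O_\delta(1/n))K_0$. Below, $B$ is a large constant depending on $p$ and $\delta$.

\emph{Upper bound.} Let $K:=\lceil(1+B/n)K_0\rceil$. Let $D(z)$ be the distance from $z$ to the union of all spans of $K$ stabilizer vectors. By Proposition~\ref{prop:greedy},
\[
\E D(G)^2\le M\bigl(\delta^{2+2B/n}+C/n\bigr)\le(1-1/n)^2\delta^2M.
\]
Both $D$ and $|\cdot|$ are $1$-Lipschitz, so $D(G)$ and $|G|$ have variance at most one by the Gaussian Poincar\'e inequality. Also $\E|G|\ge\sqrt M-1$. By Chebyshev's inequality, $D(G)\le\delta|G|$ with probability $1-O_\delta(n^2/M)$. As $D$ is homogeneous, this means $\chi_\delta(\psi)\le K$.

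\emph{Lower bound.} This is a union bound, as in \cite{MT24}. Let $K:=\lfloor(1-B/n)K_0\rfloor$. The squared distance from $\psi$ to a fixed $K$-dimensional subspace has the law $\mathrm{Beta}(d-K,K)$. This is the law of the $(d-K)$th smallest of $d-1$ independent uniform variables on $[0,1]$. So it is at most $\delta^2$ with probability at most $\binom{d-1}{K-1}\delta^{2(d-K)}$. Hence
\[
\Prob(\chi_\delta(\psi)\le K)\le(Nd)^K\delta^{2(d-K)}=\exp\Bigl(K\bigl(L+\log d+2\log\tfrac1\delta\bigr)-K_0L\Bigr).
\]
Since $\log d=O(L/n)$, the exponent is at most $-K_0L/n=-2d\log(1/\delta)/n$.
\end{proof}

\section{Further consequences}\label{sec:cons}

\subsection{Pure states}

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
Take $s=1$. By \eqref{eq:Delta}, $\Delta_1=(1+O(1/n))L$, so Theorem~\ref{thm:rob} gives the claim for $\Rob$. Lemma~\ref{lem:typ} gives
\[
F(\psi)=\frac{\max_\sigma Y_\sigma}{\tr W}\le\Bigl(1+\frac Cn\Bigr)\frac Ld.
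\]
The norm $\sqrt\xi$ is dual to $\|\cdot\|_*$, that is, $\xi(\psi)=\sup_{z\ne0}|\langle z|\psi\rangle|^2/\|z\|_*^2$. The choice $z=\psi$ gives $\xi(\psi)\ge1/F(\psi)$, and \eqref{eq:dual} gives $\xi(\psi)\le d/((1-3\eps)L)$. These three bounds determine both $F$ and $\xi$.
\end{proof}

\subsection{The volume of the stabilizer polytope}

\begin{proof}[Proof of Corollary~\ref{cor:vol}]
Let $\Gamma$ be standard Gaussian in the space of traceless Hermitian matrices, which has dimension $m=d^2-1$. Urysohn's inequality gives
\[
\vrad(\Pol)\le\frac{\E\max_\sigma\tr(\sigma\Gamma)}{\E\|\Gamma\|_2}\le\frac{\sqrt{2L}}{\sqrt{m-1}}.
\]

For the converse, let $u:=(1-3\eps)\sqrt{2L}/((1+\eta)d^2)$. We combine Proposition~\ref{prop:chord} with Lemma~\ref{lem:typ}(a) and $\alpha\ge\sqrt{2sL}$. For every $s$, they give $uW^\circ/\sqrt s\in\Pol-I/d$ with probability at least $3/4$. Keep $n$ fixed and let $s\to\infty$. Then $W^\circ/\sqrt s$ converges in law to $\Gamma$, so the closed set $(\Pol-I/d)/u$ has Gaussian measure at least $3/4$. A centered ball of the same volume has at least this measure, and therefore has radius at least $\sqrt m-3$. Hence $\vrad(\Pol)\ge u(\sqrt m-3)=(1-O(1/n))\sqrt{2L}/d$.
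\end{proof}

\subsection{An explicit code for the Gaussian source}

Fix a rate $r>0$ and take $K=\lfloor rM/L'\rfloor$ in Proposition~\ref{prop:greedy}. The vectors $\sum_{k<K}r_k\theta_k$ with $\theta_k\in\Omega$ form a codebook of at most $\e^{rM}$ words. The greedy encoder has mean-square distortion at most $\e^{-2r}+O(1/n)$ per coordinate, and $\e^{-2r}$ is Shannon's bound at rate $r$. So the stabilizer vectors form a deterministic dictionary for which the scheme of \cite{VST14} is asymptotically optimal. We make no claim about the running time of the encoder.

\begin{thebibliography}{BBC+19}
\bibitem[ASY14]{ASY14} G. Aubrun, S. J. Szarek and D. Ye. Entanglement thresholds for random induced states. \emph{Comm. Pure Appl. Math.} 67 (2014), 129--171.
\bibitem[BBC+19]{BBC19} S. Bravyi, D. Browne, P. Calpin, E. Campbell, D. Gosset and M. Howard. Simulation of quantum circuits by low-rank stabilizer decompositions. \emph{Quantum} 3 (2019), 181.
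\bibitem[BCJ+99]{BCJ99} S. L. Braunstein, C. M. Caves, R. Jozsa, N. Linden, S. Popescu and R. Schack. Separability of very noisy mixed states and implications for NMR quantum computing. \emph{Phys. Rev. Lett.} 83 (1999), 1054--1057.
\bibitem[Der81]{Der81} B. Derrida. Random-energy model: an exactly solvable model of disordered systems. \emph{Phys. Rev. B} 24 (1981), 2613--2626.
\bibitem[GNW21]{GNW21} D. Gross, S. Nezami and M. Walter. Schur--Weyl duality for the Clifford group with applications. \emph{Comm. Math. Phys.} 385 (2021), 1325--1393.
\bibitem[HC17]{HC17} M. Howard and E. Campbell. Application of a resource theory for magic states to fault-tolerant quantum computing. \emph{Phys. Rev. Lett.} 118 (2017), 090501.
\bibitem[Jan97]{Jan97} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem[KG15]{KG15} R. Kueng and D. Gross. Qubit stabilizer states are complex projective 3-designs. arXiv:1510.02767.
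\bibitem[LL26]{LL26} Z. Liu and Z.-W. Liu. On the geometry and typicality of quantum magic. Preprint, 2026 (quoted from memory).
\bibitem[LW22]{LW22} Z.-W. Liu and A. Winter. Many-body quantum magic. \emph{PRX Quantum} 3 (2022), 020333.
\bibitem[MT24]{MT24} S. Mehraban and M. Tahmasbi. Quadratic lower bounds on the approximate stabilizer rank: a probabilistic approach. In \emph{Proc. 56th STOC}, 2024.
\bibitem[Ros52]{Ros52} M. Rosenblatt. Remarks on a multivariate transformation. \emph{Ann. Math. Statist.} 23 (1952), 470--472.
\bibitem[Sch16]{Sch16} K.-U. Schmidt. Nonlinearity measures of random Boolean functions. \emph{Cryptogr. Commun.} 8 (2016), 637--645.
\bibitem[Tal96]{Tal96} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6 (1996), 587--600.
\bibitem[VST14]{VST14} R. Venkataramanan, T. Sarkar and S. Tatikonda. Lossy compression via sparse linear regression: computationally efficient encoding and decoding. \emph{IEEE Trans. Inform. Theory} 60 (2014), 3265--3278.
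\bibitem[Wen26]{Wen26} N. Wengiel. Resolving Tusn\'ady's problem. arXiv:2611.06998.
\end{thebibliography}
\end{document}
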